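\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,fullpage}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\pxy}{\pi_{x\to y}}
\newcommand{\hvcp}{\textnormal{$k$-\textsc{HypVC-Partite}}}

\title{A Short Proof of Nearly Optimal NP-Hardness of\\
Vertex Cover on $k$-Uniform $k$-Partite Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider minimum vertex cover in a $k$-uniform hypergraph that comes with a
$k$-partition. Lov\'asz gave a $\frac k2$-approximation for this problem, and
Sachdeva and Saket proved that a factor of $\frac k2-1+\frac1{2k}-\eps$ is
NP-hard to achieve for every $k\ge4$. Their proof uses the Multi-Layered PCP and
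a shifting argument for cross-intersecting families.

We give a short proof of their theorem that uses neither, and that yields the
larger factor $\frac{k-1}2-\eps$. The only result we assume is the hardness of
ordinary bipartite Label Cover. Layers become unnecessary once the Long Codes on
one side are made very heavy and very biased. The fact we need about
cross-intersecting families follows by a brief induction on the ground set.
\end{abstract}

\section{Introduction}
A hypergraph is \emph{$k$-uniform} if all of its hyperedges have size $k$, and a
\emph{vertex cover} is a set of vertices that meets every hyperedge. The union
of a maximal matching is a cover of at most $k$ times the minimum size.

Dinur, Guruswami, Khot and Regev~\cite{DGKR} proved that a factor of $k-1-\eps$
is NP-hard to achieve for $k\ge3$, and Khot and Regev~\cite{KR} obtained
$k-\eps$ from the Unique Games Conjecture (UGC). Recent preprints give
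NP-hardness of $k-\eps$ for $k\ge4$ (Karthik C.~S. and Minzer~\cite{KM}) and for
graphs (OpenAI~\cite{OAI-VC}).

\medskip
\noindent{\it\large Vertex Cover on $k$-uniform $k$-partite Hypergraphs}

\smallskip
In \hvcp\ the input also includes a partition of the vertices into $k$ parts,
and every hyperedge has one vertex in each part. The partition saves a factor of
two in the approximation.

\begin{Thm}[Lov\'asz~\cite{Lovasz}]
Rounding the standard LP relaxation approximates \hvcp\ within $\frac k2$.
\end{Thm}

Aharoni, Holzman and Krivelevich~\cite{AHK} constructed instances whose
integrality gap tends to $\frac k2$. Guruswami and Saket~\cite{GS} proved
NP-hardness for a factor of about $\frac k4$. Building on~\cite{KMTV}, they also
showed that the UGC implies hardness of $\frac k2-\eps$. The following theorem
came within an additive constant of this bound without the conjecture. It also
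appears in the joint journal paper~\cite{GSS}.

\begin{Thm}[Sachdeva and Saket~\cite{SS}]\label{thm:SS}
Let $k\ge4$ and $\eps>0$. Approximating \hvcp\ within
$\frac k2-1+\frac1{2k}-\eps$ is NP-hard.
\end{Thm}

A proof of the UGC has since been released by OpenAI~\cite{OAI-UG}. Combined
with~\cite{GS} it gives the optimal factor $\frac k2-\eps$, and hence a second
proof of Theorem~\ref{thm:SS}. That route contains the whole proof of the UGC,
followed by a reduction analyzed with the Invariance Principle.

\medskip
\noindent{\bf Our Contribution.}
We give an elementary reduction from bipartite Label Cover that proves the
following statement. It implies Theorem~\ref{thm:SS}, because
$\frac{k-1}2>\frac k2-1+\frac1{2k}$.

\begin{Thm}\label{thm:main}
Let $k\ge4$ and $\eps>0$. Approximating \hvcp\ within $\frac{k-1}2-\eps$ is
NP-hard, even on unweighted hypergraphs.
\end{Thm}

\noindent{\bf Techniques.}
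Much of the gadget comes from earlier work. As in~\cite{SS}, a variable $x$ is
replaced by a copy of the gap instance of~\cite{AHK} in which each vertex has
become a biased Long Code~\cite{BGS,DS}, with the bias determined by its LP
value. The count that selects one code from each part of this gadget is also
from~\cite{AHK,SS}. The rule for forming hyperedges, and the decoding through
small intersections and disjoint projections, are due to~\cite{DGKR}. We make
two changes.

The first removes the layers. In a reduction from a bipartite instance with
sides $X$ and $Y$, the vertices of either side always form a cover. The
Multi-Layered PCP was introduced in~\cite{DGKR} to overcome this obstacle, and
it is the starting point of~\cite{SS}. However, the decoding works for any
constant bias on the $Y$ side, however extreme. We therefore give that side a
large total weight $M$, and bias its codes so that the intended cover takes only
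a $1/M$ share of them. The side is then cheap to cover as intended and expensive
to take whole. It forms one part of the hypergraph, and the $X$ side forms the
other $k-1$. So there is no weak-density argument, no need to permute the parts
when defining hyperedges, and no random choice of a part in the decoding.

The second change concerns cross-intersecting families. In~\cite{SS} their
measures are bounded by left-shifting, a balls-and-bins procedure and a Chernoff
bound. We instead bound the \emph{product} of the measures, which can be done by
removing one coordinate at a time, in the style of Talagrand's concentration
arguments~\cite{Tal}. Such products are a standard object in extremal set
theory. For instance, Shimizu and Tokushige~\cite{ST} treat unequal biases by an
argument that uses shifting. What matters here is the short proof, and we make
no attempt at a sharp bound.

Section~\ref{sec:cross} proves the product bound and Section~\ref{sec:LC}
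recalls Label Cover. Section~\ref{sec:redn} contains the reduction and the proof
of Theorem~\ref{thm:main}.

\section{Cross-Intersecting Set Families}\label{sec:cross}
Write $[n]=\{1,\dots,n\}$, and let $2^R$ be the set of all subsets of a finite
set $R$.

\begin{Def}
Families $\calF_1,\dots,\calF_m\subseteq2^R$ are \emph{$t$-cross-intersecting}
if $|A_1\cap\dots\cap A_m|\ge t$ whenever $A_i\in\calF_i$ for all $i\in[m]$.
\end{Def}

\begin{Def}
For $0\le q<1$, let $\nu_q$ be the distribution of a random subset of $R$ that
\emph{omits} each element independently with probability $q$. We call $q$ the
\emph{bias}.
\end{Def}

\begin{Lem}\label{lem:product}
Let $q_1,\dots,q_m\in[0,1)$ have sum $s\ge1$, and let $t\ge0$ be an integer. If
$\calF_1,\dots,\calF_m\subseteq2^{[n]}$ are $t$-cross-intersecting, then
\[
  \prod_{i=1}^m\nu_{q_i}(\calF_i)\le s^{-t}.
\]
\end{Lem}

\begin{proof}
We use induction on $n$, for all $t$ at once. The case $t=0$ is trivial, and if
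$n=0<t$ then some family is empty. So let $n,t\ge1$. On the ground set $[n-1]$
put
\[
  a_i=\nu_{q_i}\bigl(\{A\subseteq[n-1]:A\cup\{n\}\in\calF_i\}\bigr),\qquad
  b_i=\nu_{q_i}\bigl(\{A\subseteq[n-1]:A\in\calF_i\}\bigr),
\]
so that $\nu_{q_i}(\calF_i)=(1-q_i)a_i+q_ib_i$. Choose one of these two families
for each $i$. The chosen families are always $(t-1)$-cross-intersecting. If at
least one is of the second kind they are $t$-cross-intersecting, since $n$ then
contributes nothing to the intersection. By induction:
\begin{enumerate}
\item[(i)] $P:=a_1\cdots a_m\le s^{1-t}$;
\item[(ii)] replacing one or more factors $a_i$ of $P$ by the corresponding
  $b_i$ gives a product of at most $s^{-t}$.
\end{enumerate}
If $b_i\ge a_i$ for some $i$, then (ii) applies to $\prod_l\max(a_l,b_l)$, which
proves the claim. Otherwise let $\rho=\max_i b_i/a_i<1$. Then $\rho P\le s^{-t}$
by (ii), and together with (i) this gives
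\[
  P=\rho P+(1-\rho)P\le s^{-t}\bigl(1+s(1-\rho)\bigr)\le s^{-t}e^{s(1-\rho)}.
\]
Consequently
\[
  \prod_i\nu_{q_i}(\calF_i)\le\prod_i a_i\bigl(1-q_i(1-\rho)\bigr)
  \le Pe^{-s(1-\rho)}\le s^{-t}.\qedhere
\]
\end{proof}

\section{Label Cover}\label{sec:LC}
A Label Cover instance $\Phi$ consists of a biregular bipartite graph on
variable sets $X$ and $Y$, label sets $R_X$ and $R_Y$, and a map
$\pxy:R_X\to R_Y$ for each edge $(x,y)$. The edges are called
\emph{constraints}. A labeling $\ell$ assigns an element of $R_X$ to each
$x\in X$ and an element of $R_Y$ to each $y\in Y$. It satisfies $(x,y)$ if
$\pxy(\ell(x))=\ell(y)$.

We use the following standard consequence of the PCP Theorem~\cite{AS,ALMSS} and
the Parallel Repetition Theorem~\cite{Raz}. See, for example, Theorem~3.1 in the
arXiv version of~\cite{DGKR}.

\begin{Thm}\label{thm:LC}
For every $\delta>0$ there are finite sets $R_X,R_Y$ such that the following two
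kinds of instances with these label sets are NP-hard to tell apart.
\begin{itemize}
\item \textnormal{{\bf YES} Case:} some labeling satisfies every constraint.
\item \textnormal{{\bf NO} Case:} every labeling satisfies at most a $\delta$
  fraction of the constraints.
\end{itemize}
\end{Thm}

\section{Hardness Reduction for \textsc{HypVC-Partite}}\label{sec:redn}

\subsection{Construction of the Hypergraph}
Fix $k\ge4$ and a large even integer $r$, and set
\[
  m=k-1,\qquad M=\frac{rm}{2}.
\]
Thus $M$ is an integer larger than $r$. Choose positive integers $t$ and $D$,
and then $\delta>0$, so that
\begin{equation}\label{eq:param}
  \Bigl(1+\frac1M\Bigr)^{t}\ge r^m,\qquad
  \bigl(1-M^{-t}\bigr)^D\le\frac1r,\qquad
  \delta<\frac1{rDt^2}.
\end{equation}
These constants depend only on $k$ and $r$. From an instance $\Phi$ of
Theorem~\ref{thm:LC} with this $\delta$ we build a vertex-weighted hypergraph
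$G$. The weights are removed in Section~\ref{sec:finish}.

\medskip
\noindent{\bf Vertices.}
A \emph{Long Code} over $R$ is a fresh copy of $2^R$, equipped with a bias $q$
and a \emph{mass} $w$. Measures inside the code are taken with respect to
$\nu_q$. The vertex set of $G$ is the disjoint union of the following codes.
\begin{itemize}
\item For $x\in X$, $i\in[m]$ and $j\in\{0,1,\dots,r\}$, a code $\calH^x_{ij}$
  over $R_X$ with bias $j/M$. Its mass is $1$ if $j\ge1$, and $M$ if $j=0$.
\item For $y\in Y$, a code $\calH^y$ over $R_Y$ with bias $1/M$ and mass $M$.
\end{itemize}
A vertex $A$ in a code of bias $q$ and mass $w$ has weight $w\,\nu_q(A)/|X|$ on
the $X$ side, and $w\,\nu_q(A)/|Y|$ on the $Y$ side. The $k$ parts are
$V_i=\bigcup_{x,j}\calH^x_{ij}$ for $i\in[m]$, and $V_k=\bigcup_y\calH^y$.

\medskip
\noindent{\bf Hyperedges.}
For each constraint $(x,y)$, vertices $A_i\in\bigcup_j\calH^x_{ij}$ ($i\in[m]$)
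and $B\in\calH^y$ form a hyperedge whenever
\begin{equation}\label{eq:edge}
  \pxy(A_1\cap\dots\cap A_m)\cap B=\emptyset.
\end{equation}
Every hyperedge has one vertex in each part. Since the label sets have constant
size, $G$ can be built in polynomial time.

\subsection{Completeness}
Suppose that $\ell$ satisfies every constraint. In each code of each variable
$z$, put into $C$ the sets that omit $\ell(z)$. If $A_1,\dots,A_m,B$ as above all
lie outside $C$, then $\ell(y)=\pxy(\ell(x))$ belongs to the left side
of~\eqref{eq:edge}, so they do not form a hyperedge. Hence $C$ is a vertex
cover. It has measure $q$ in a code of bias $q$, and so
\begin{equation}\label{eq:yes}
  \wt(C)=m\sum_{j=1}^r\frac jM+M\cdot\frac1M=r+2.
\end{equation}

\subsection{Soundness}
Let $\Phi$ be a NO instance. We show that every vertex cover $C$ of $G$
satisfies
\begin{equation}\label{eq:no}
  \wt(C)>\Bigl(1-\frac1r\Bigr)^2M.
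\end{equation}
Suppose that some cover $C$ does not. For a variable $z$, let $c(z)$ be the sum,
over the codes of $z$, of the mass of the code times the measure of $C$ in it.
By biregularity, $\wt(C)$ is the average of $c(x)+c(y)$ over the constraints
$(x,y)$. Call a constraint \emph{good} if $c(x)+c(y)<(1-\frac1r)M$. By Markov's
inequality, at least a $\frac1r$ fraction of the constraints are good.

Call a code \emph{full} if $C$ has measure at least $1-\frac1r$ in it. If $z$
occurs in a good constraint, then $c(z)<(1-\frac1r)M$, and therefore
\begin{equation}\label{eq:full}
  \text{the full codes of $z$ have total mass less than $M$.}
\end{equation}
We give each such variable $z$ a short list $T_z$ of labels.

\subsubsection{Labels for a variable $x\in X$}
Let $x$ occur in a good constraint. By~\eqref{eq:full}, no code $\calH^x_{i0}$
is full. So for each $i\in[m]$ there is a largest index $j_i$ for which
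$\calH^x_{ij_i}$ is not full. The $r-j_i$ codes $\calH^x_{ij}$ with $j>j_i$ are
full, and~\eqref{eq:full} gives $\sum_i(r-j_i)\le M-1$. As $rm=2M$, the biases
of the selected codes add up to
\[
  s=\sum_{i=1}^m\frac{j_i}M\ge1+\frac1M.
\]
Each family $\calH^x_{ij_i}\setminus C$ has measure greater than $\frac1r$. The
product of these measures thus exceeds $r^{-m}$, which is at least $s^{-t}$
by~\eqref{eq:param}. By Lemma~\ref{lem:product}, there are vertices
$A_i\in\calH^x_{ij_i}\setminus C$ whose intersection
\[
  T_x:=A_1\cap\dots\cap A_m
\]
has fewer than $t$ elements.

\subsubsection{Labels for a variable $y\in Y$}
Let $y$ occur in a good constraint. By~\eqref{eq:full}, the family
$\calH^y\setminus C$ has measure greater than $\frac1r$. Consider the sets
$\pxy(T_x)$, one for each good constraint $(x,y)$. Every
$B\in\calH^y\setminus C$ meets all of them, since otherwise~\eqref{eq:edge}
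would give a hyperedge that avoids $C$. In particular these sets are nonempty,
and so are the lists $T_x$.

Take a maximal pairwise disjoint collection $S_1,\dots,S_d$ of these sets, and
put
\[
  T_y:=S_1\cup\dots\cup S_d.
\]
By maximality, $T_y$ meets $\pxy(T_x)$ for every good constraint $(x,y)$. A
random $B\sim\nu_{1/M}$ misses $S_h$ with probability $M^{-|S_h|}\ge M^{-t}$,
and these $d$ events are independent. Hence
\[
  \frac1r<\nu_{1/M}(\calH^y\setminus C)\le\bigl(1-M^{-t}\bigr)^d.
\]
By~\eqref{eq:param} we have $d<D$, and so $|T_y|<Dt$.

\subsubsection{Counting the satisfied constraints}
Give each variable that has a list an independent, uniformly random label from
it, and label the other variables arbitrarily. For a good constraint $(x,y)$,
some pair in $T_x\times T_y$ satisfies it, so it is satisfied with probability
at least $1/(Dt^2)$. The expected fraction of satisfied constraints is therefore
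at least $1/(rDt^2)>\delta$. This is impossible in a NO instance, which
proves~\eqref{eq:no}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:finish}
We remove the weights by the usual duplication of vertices. The number
$N=|X|\,|Y|\,M^{|R_X|+|R_Y|}$ is polynomially bounded, and $N\wt(v)$ is an
integer for every vertex $v$. Replace $v$ by $N\wt(v)$ copies in the same part,
and replace each hyperedge by all choices of one copy of each of its vertices. A
set of copies is a cover exactly when the vertices with no copy outside it
(including those of weight zero) form a cover of $G$. The minimum size of a
cover in the new $k$-uniform $k$-partite hypergraph is thus $N$ times the
minimum weight of a cover in $G$.

By Theorem~\ref{thm:LC}, \eqref{eq:yes} and~\eqref{eq:no}, it is NP-hard to
approximate this minimum within
\[
  \frac{(1-1/r)^2M}{r+2}=\frac{k-1}2\cdot\frac{(r-1)^2}{r(r+2)}.
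\]
For $r$ large enough in terms of $k$ and $\eps$, this exceeds
$\frac{k-1}2-\eps$. Theorem~\ref{thm:main} follows, and with it
Theorem~\ref{thm:SS}.\qed

\end{document}
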